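\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fz}{\mathfrak z}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cM}{\mathcal M}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Rational Bundles on Compact Symmetric Spaces:\\
Recursion Operators and Locality of the Hierarchies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We construct the recursion operator of the rational bundle
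$\partial_x+\lambda S+\lambda^{-1}\varphi(S)$ for every irreducible compact
symmetric space, every isotropy orbit and every additional involution $\varphi$.
The operator is explicit, factorized and hereditary. Its flows commute and are
local in a moving frame. In the original variables a nontrivial local Lax
equation exists if and only if the bundle is isotropic, or the space is a sphere,
or it is a complex projective space with $\varphi$ holomorphic.
\end{abstract}

\section{Introduction}

A recursion operator collects in one formula the hierarchy of nonlinear
evolution equations (NLEE) attached to a Lax operator $L$. Its theory is well
developed when $L$ is polynomial in the spectral parameter $\lambda$, see
\cite{DS,GVY}. A reduction group \cite{Mik} containing $\lambda\to\lambda^{-1}$
forces $L$ to have poles at both $0$ and $\infty$, and then much less is known.

A basic example is the rational bundle
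\begin{equation}\label{L3}
i\partial_x+\lambda L_1+\lambda^{-1}J_2L_1J_2,\qquad J_2=\diag(1,-1,1),
\end{equation}
on the symmetric space $SU(3)/S(U(1)\times U(2))$, introduced in \cite{GMV}.
Gerdjikov, Grahovski, Mikhailov and Valchev \cite{GGMV} derived its recursion
operator by the G\"urses--Karasu--Sokolov (GKS) method \cite{GKS} and also from
the `squared solutions'. They proposed extending the results to all spaces of
type {\bf A.III} and to other symmetric spaces.

As far as we know, recursion operators of this bundle have since been treated
only for $sl(3)$, see Yanovski \cite{Yan}. In higher rank the results concern
linear bundles. Yanovski and Vilasi \cite{YV} gave the Poisson--Nijenhuis
interpretation for $sl(n)$. Valchev and Yanovski \cite{VY} treated general
{\bf A.III} spaces, keeping two directions in the centralizer of the potential.
The recent paper \cite{Val} lists more complicated dependence on $\lambda$ among
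the directions for further work.

Local anisotropic hierarchies are known in rank one. The vector systems of
Golubchik and Sokolov \cite{GS}, and the systems of \cite{GMV}, correspond to
spheres and complex projective spaces. Terng \cite{Terng} built hierarchies from
two commuting involutions under a splitting hypothesis on the isotropy groups.
Her Lax operators contain an additional $\lambda$-independent potential.

Our aim is to settle the extension proposed in \cite{GGMV} for all irreducible
compact symmetric spaces. Section 2 describes the Lax operator and its flows. In
Section 3 we derive the recursion operator, and prove that it is hereditary and
that the flows commute. Section 4 shows that the `squared solutions' lead to its
adjoint. In Section 5 we prove that the flows are always local in a moving frame,
and we classify the cases with a local Lax pair in the original variables. The
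classification shows that the rank one examples are the only anisotropic ones.
In particular there is none on $SU(n+k)/S(U(n)\times U(k))$ with $n,k\ge2$.
Section 6 contains conclusions, and the Appendix proves two lemmas used in
Section 5.

\section{Preliminaries}

Let $\fg=\fk\oplus\fp$ be a compact semisimple Lie algebra, split by an
involution $\sigma$, such that $\fk$ acts faithfully and irreducibly on $\fp$.
We write $\langle\,,\rangle$ for minus the Killing form and $K$ for the connected
group generated by $\exp\ad\,\fk$. Standard facts on the symmetric space $G/K$
are taken from \cite{Hel}.

Let $\varphi$ be an automorphism of $\fg$ with $\varphi^2=1$ and
$\varphi\sigma=\sigma\varphi$. Put
\[
\fh=\{E\in\fk:\varphi E=E\},\qquad \fp_\pm=\{Y\in\fp:\varphi Y=\pm Y\},\qquad
\widehat Y=\lambda Y+\lambda^{-1}\varphi Y .
\]
Fix any nonzero $K$-orbit $\cO\subset\fp$. Our Lax operator is
\begin{equation}\label{L}
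L=\partial_x+\widehat S,\qquad S(x)\in\cO .
\end{equation}
The operator (\ref{L3}) corresponds to $\fg=su(3)$ and $S=-iL_1$. If
$\varphi=\pm1$ on $\fp$, then $L$ is linear in $\lambda\pm\lambda^{-1}$, and we
call it isotropic.

Let $\cA'$ be the Lie algebra of Laurent polynomials $V=\sum\lambda^jV_j$ with
$V_j\in\fg$ and $V_{-j}=\varphi V_j$. Let $\cA\subset\cA'$ be singled out by
$\sigma V_j=(-1)^jV_j$. The condition $[L,\partial_t+V]=0$ reads
\begin{equation}\label{zc}
\widehat{S_t}=DV,\qquad DV:=V_x+[\widehat S,V].
\end{equation}
Denote by $\pi$ the orthogonal projector onto the centralizer of $S$. The operator
$\ad_S$ is invertible on $\ker\pi$, and $T_S\cO=\fp\cap\ker\pi$. A function is
\emph{local} if it is a smooth function of $S$ and finitely many of its
$x$-derivatives.

Every $\varphi$-stable abelian subspace of $\fp$ lies in a $\varphi$-stable Cartan
subspace: adjoin eigenvectors of $\varphi$ from its centralizer one at a time.
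Fix such a Cartan subspace $\fa$ and a point $S_0\in\cO\cap\fa$. Write
$s=\ad_{S_0}$. Let $\fg^0=\fm\oplus\fp^0$ be the centralizer of $S_0$, $\fz$ its
centre, and $\fn$ the orthogonal complement of $\fm$ in $\fk$. Both $\fz$ and
$\varphi\fz$ lie in the centre of the centralizer of $\fa$, so
$[\fz,\varphi\fz]=0$.

The space $\fn$ generates $\fk$. Indeed, it generates an ideal, whose complementary
ideal lies in $\fm$. The latter annihilates $\cO$, hence $\fp$, and so is zero.

A \emph{moving frame} is a curve $\gamma(x)\in K$ with
\begin{equation}\label{frame}
S=\gamma S_0,\qquad \gamma^{-1}\gamma_x=\ad_q,\qquad q(x)\in\fn .
\end{equation}
It is unique up to a constant right factor from the stabilizer of $S_0$, and this
stabilizer fixes $\fz$ pointwise. Local functions are the functions of
$\gamma,q,q_x,\dots$ that do not depend on this factor. In the frame, $\pi$ is the
projector onto $\fg^0$, and $L$ becomes
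\[
\widetilde L=\partial_x+\lambda S_0+q+\lambda^{-1}Q,\qquad Q=\gamma^{-1}\varphi S .
\]

Following Drinfeld and Sokolov \cite{DS}, there is a unique series
$T=\sum_{j\ge1}\lambda^{-j}T_j$ with $T_j\perp\fg^0$ such that
\begin{equation}\label{DS}
e^{\ad_T}\widetilde L=\partial_x+\lambda S_0+\sum_{j\ge1}\lambda^{-j}\Delta_j,
\qquad \Delta_j\in\fg^0 .
\end{equation}
At order $\lambda^{-j}$ one solves algebraically for $T_{j+1}$ and $\Delta_j$, so
these are differential polynomials in $q$ and $Q$. The first terms are
\begin{equation}\label{first}
T_1=s^{-1}q,\qquad \Delta_1=\pi Q+\tfrac12\pi[s^{-1}q,q].
\end{equation}
For $C\in\fz$ the series
\[
M^C=\gamma e^{-\ad_T}C=\sum_{j\ge0}\lambda^{-j}M_j
\]
has local coefficients and satisfies $DM^C=0$. Each $M_j$ is a polynomial of total
degree at most $j$ in the $x$-derivatives. Its part of degree $j$, denoted
$M_j^{\rm iso}$, is obtained by setting $Q=0$. For $S\equiv S_0$ we have $T=0$
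and $M^C=C$.

We call a function \emph{decaying} if it decreases rapidly, with all derivatives,
as $x\to-\infty$. Let $\cM$ be the manifold of potentials with $S-S_0$ decaying.
On $\cM$ we normalize $\gamma(-\infty)=1$ and put
\[
\partial_x^{-1}=\int_{-\infty}^xdy,\qquad
\nabla^{-1}=\gamma\,\partial_x^{-1}\gamma^{-1}.
\]
The second operator inverts $\nabla=\pi\partial_x\pi$ on decaying functions that
commute with $S$.

Take $m\ge1$ and $C\in\fz$ with $\sigma C=(-1)^mC$. Write
$N=\lambda^mM^C=\sum\lambda^jN_j$ and
\begin{equation}\label{V}
V^{(m)}=\sum_{j=1}^m\bigl(\lambda^jN_j+\lambda^{-j}\varphi N_j\bigr)+V_0,\qquad
V_0=-\partial_x^{-1}(1+\varphi)[\varphi S,N_1].
\end{equation}
The equation $DN=0$ means that
\begin{equation}\label{N}
N_{j,x}+[S,N_{j-1}]+[\varphi S,N_{j+1}]=0 .
\end{equation}
Hence the terms $\lambda^j$ with $|j|\ge2$ drop out of $DV^{(m)}$. The term
$\lambda^0$ vanishes by the choice of $V_0$. So (\ref{zc}) is the NLEE
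\begin{equation}\label{flow}
S_t=X_m^C:=N_{1,x}+[S,V_0]+[\varphi S,N_2]=[S,V_0-N_0].
\end{equation}
For $C\neq0$ it has order $m$. It is a vector field on $\cM$, and
$V^{(m)}-\lambda^mC-\lambda^{-m}\varphi C$ is decaying.

As an example take $\fg=su(n+k)$ with $n>k$, and
\[
S=\begin{pmatrix}0&-u^\dag\\ u&0\end{pmatrix},\qquad u^\dag u=1_k,\qquad
\varphi=\mathrm{Ad}\,\diag(1_k,J),\qquad J=\diag(\pm1,\dots,\pm1).
\]
Let $m=2$ and let $N_2$ be the traceless part of $-iS^2$. Then $N_1$ has the same
block form as $S$, with $u$ replaced by $-i(1-uu^\dag)u_x$. Up to a constant,
\[
V_0=\diag\bigl(-2iu^\dag Ju-2i\partial_x^{-1}[u^\dag u_x,u^\dag Ju],\;
i(Juu^\dag+uu^\dag J)\bigr).
\]
Up to a constant rotation, (\ref{flow}) becomes
\begin{equation}\label{matrix}
iu_t=\bigl((1-uu^\dag)u_x\bigr)_x+4uu^\dag Ju+2u\,\partial_x^{-1}[u^\dag u_x,u^\dag Ju].
\end{equation}
For $k=1$ the last term vanishes, and we recover the system of \cite{GMV,GGMV}.

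\section{Recursion operators}

Put $\mu=\lambda+\lambda^{-1}$ and $z=\mu^2-2=\lambda^2+\lambda^{-2}$. The GKS
method relates two adjacent flows by
\begin{equation}\label{gks}
\widehat{\cR X}=z\widehat X+DB,\qquad B\in\cA .
\end{equation}
We first note that this relation has at most one solution with decaying $B$.

\begin{lemma}\label{uniq}
If $\pi Y=0$ and $\widehat Y=DB$ with a decaying $\cA'$-valued $B$, then $B=0$
and $Y=0$.
\end{lemma}

\begin{proof}
Suppose that $B$ has a leading term $\lambda^rB_r\ne0$. If $r\ge1$, the coefficient
of $\lambda^{r+1}$ gives $[S,B_r]=0$. Applying $\pi$ to the coefficient of
$\lambda^r$ then gives $\nabla B_r=0$. If $r=0$, the coefficient of $\lambda^0$
gives $B_{0,x}=0$. In both cases decay forces $B_r=0$.
\end{proof}

It is easier to multiply by $\mu$ than by $z$. Given a decaying $Y$ with
$\pi Y=0$, we look for $\Lambda Y$ with $\pi\Lambda Y=0$ and
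\begin{equation}\label{mu}
\widehat{\Lambda Y}=\mu\widehat Y+D(\widehat{B_1}+B_0),\qquad \varphi B_0=B_0 .
\end{equation}
The coefficients of $\lambda^2$, $\lambda^1$ and $\lambda^0$ are
\[
Y+[S,B_1]=0,\qquad \Lambda Y=B_{1,x}+[S,B_0],\qquad
B_{0,x}+(1+\varphi)\bigl(Y+[\varphi S,B_1]\bigr)=0 .
\]
The negative powers follow by applying $\varphi$. The first equation fixes
$(1-\pi)B_1$. The second requires $\pi B_{1,x}=0$, which fixes $\pi B_1$. The
third fixes $B_0$. We get
\[
B_1=-(1-\nabla^{-1}\pi\partial_x)\ad_S^{-1}Y,\qquad
B_0=\partial_x^{-1}(1+\varphi)[S-\varphi S,B_1],
\]
and therefore
\begin{equation}\label{Lambda}
\boxed{\;\Lambda=-\Bigl(\partial_x+\ad_S\,\partial_x^{-1}(1+\varphi)\,
\ad_{S-\varphi S}\Bigr)\bigl(1-\nabla^{-1}\pi\partial_x\bigr)\ad_S^{-1}.\;}
\end{equation}
For the example (\ref{matrix}) one has $\ad_S^{-1}=-\frac14(5\,\ad_S+\ad_S^3)$ and
$\pi=1-\ad_S^{-1}\ad_S$.

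The operator $\Lambda$ interchanges $\fp$-valued and $\fk$-valued functions.
Applying (\ref{mu}) twice to a tangent vector $X$, we find that
\begin{equation}\label{R}
\cR=\Lambda^2-2
\end{equation}
solves (\ref{gks}) with a decaying $B=B_X\in\cA$ whose poles have order at most
two. By Lemma \ref{uniq}, it is the only decaying solution.

Next we establish the properties of $\cR$. The idea is that $\cR$ is
multiplication by $z$ modulo gauge transformations, in the spirit of the reduction
of Nijenhuis tensors \cite{MM}. Write $F\equiv F'$ if $F-F'=DB$ with a decaying
$B\in\cA$. This relation is preserved under multiplication by $z$. By Lemma
\ref{uniq}, $\widehat X\equiv0$ implies $X=0$.

For vector fields $X,Y$ on $\cM$, let $\partial_X$ be the directional derivative
and $[X,Y]=\partial_XY-\partial_YX$ their commutator. We have
\begin{equation}\label{dD}
\partial_X(DB)=D\partial_XB+[\widehat X,B].
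\end{equation}
Together with (\ref{gks}) this gives
\begin{align*}
\widehat{[\cR X,\cR Y]}&\equiv z\partial_{\cR X}\widehat Y-z\partial_{\cR Y}\widehat X
+[\widehat{\cR X},B_Y]-[\widehat{\cR Y},B_X],\\
\widehat{[\cR X,Y]}&\equiv\partial_{\cR X}\widehat Y-z\partial_Y\widehat X-[\widehat Y,B_X],\\
\widehat{[X,\cR Y]}&\equiv z\partial_X\widehat Y-\partial_{\cR Y}\widehat X+[\widehat X,B_Y].
\end{align*}
Consider the Nijenhuis torsion
$\tau=[\cR X,\cR Y]-\cR[\cR X,Y]-\cR[X,\cR Y]+\cR^2[X,Y]$. All directional
derivatives cancel in $\widehat\tau$, and
\[
\widehat\tau\equiv[DB_X,B_Y]-[DB_Y,B_X]=D[B_X,B_Y]\equiv0 .
\]
Hence $\tau=0$.

Now let $W$ be one of the flows (\ref{flow}), so that $\widehat W=DV$. The function
$V$ has a fixed limit at $-\infty$, so $\partial_XV$ and $[V,B_X]$ are decaying.
By (\ref{dD}), $\widehat{[W,X]}\equiv\partial_W\widehat X-[\widehat X,V]$. It
follows that
\[
\widehat{[W,\cR X]}\equiv z\widehat{[W,X]}+[DV,B_X]-[DB_X,V]
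=z\widehat{[W,X]}+D[V,B_X].
\]
Thus $[W,\cR X]=\cR[W,X]$. For a second flow $\widehat{W'}=DV'$ we obtain
\[
\widehat{[W,W']}=D\bigl(\partial_WV'-\partial_{W'}V+[V,V']\bigr).
\]
The limits of $V$ and $V'$ commute, because $[\fz,\fz]=[\fz,\varphi\fz]=0$. So the
argument of $D$ is decaying, and $[W,W']=0$.

Finally, for $m\ge3$ the function $V^{(m+2)}+V^{(m-2)}-zV^{(m)}$ is decaying, as
its limit at $-\infty$ is zero. We have proved the following result.

\begin{theorem}\label{t1}
For all $(\fg,\sigma,\varphi,\cO)$ as in Section 2, the operator $\cR$ given by
(\ref{Lambda}) and (\ref{R}) is hereditary on $\cM$. It is a recursion operator for
each flow (\ref{flow}), that is, its Lie derivative along the flow vanishes. All
these flows commute, and
\[
X_{m+2}^C=\cR X_m^C-X_{m-2}^C,\qquad m\ge3 .
\]
\end{theorem}

For $m=1,2$ the flows $X_m^C$ and $X_{m+2}^C$ also satisfy (\ref{gks}), with
$B=V^{(m+2)}-zV^{(m)}$. The nonzero limit of this $B$ at $-\infty$ supplies the
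integration constants.

\section{Recursion operators and `squared solutions'}

Fix $\lambda\in\mathbb C\setminus\{0\}$. A `squared solution' is a
$\fg_{\mathbb C}$-valued function $e$ with $De=0$, such as
$e=\chi E_\alpha\chi^{-1}$ where $L\chi=0$. As in \cite{GGMV}, we form
$\Psi_r=\lambda^re+\lambda^{-r}\varphi e$. These functions satisfy
\[
\Psi_{r,x}+[S,\Psi_{r+1}]+[\varphi S,\Psi_{r-1}]=0,\qquad
\Psi_{-1}=\varphi\Psi_1,\qquad \Psi_2=\mu\Psi_1-\Psi_0 .
\]
With $\Psi^\perp=(1-\pi)\Psi_1$, the equations for $r=0,1$ become
\[
\Psi_{0,x}=-(1+\varphi)[S,\Psi^\perp],\qquad
\Psi_{1,x}-[S-\varphi S,\Psi_0]=-\mu[S,\Psi^\perp].
\]
Suppose that $e$ is decaying. We integrate the first equation and insert the
result into the second, which gives
\[
G+(\pi\Psi_1)_x=-\mu\,\ad_S\Psi^\perp,\qquad
G=\bigl(\partial_x+\ad_{S-\varphi S}\,\partial_x^{-1}(1+\varphi)\,\ad_S\bigr)\Psi^\perp .
\]
Applying $\pi$ yields $\pi\Psi_1=-\nabla^{-1}\pi G$. Hence
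$\Lambda^\dag\Psi^\perp=\mu\Psi^\perp$, where
\begin{equation}\label{adj}
\Lambda^\dag=-\ad_S^{-1}\bigl(1-\partial_x\nabla^{-1}\pi\bigr)
\Bigl(\partial_x+\ad_{S-\varphi S}\,\partial_x^{-1}(1+\varphi)\,\ad_S\Bigr).
\end{equation}
For a general $e$ the same computation holds with suitable integration constants.

Treating $\partial_x^{-1}$ and $\nabla^{-1}$ as skew-symmetric, we see that
(\ref{adj}) is the formal adjoint of (\ref{Lambda}). It interchanges the
$\fk$-part and the $\fp$-part of $\Psi^\perp$. So each part is an eigenfunction of
$(\Lambda^\dag)^2-2$ with eigenvalue $z$. The two restrictions of $\Lambda^\dag$
play the role of the factors $\Lambda_1,\Lambda_2$ of \cite{GGMV}. Thus the two
methods give mutually adjoint operators on every space considered here.

\section{Locality of the hierarchy}

The only possible source of nonlocality in (\ref{flow}) is $V_0$. We first remove
it by passing to the moving frame. Put $\Phi=\gamma^{-1}\varphi\gamma$, so that
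$Q=\Phi S_0$ and $\Phi_x=[\Phi,\ad_q]$. The coefficients of
$\widetilde N=\gamma^{-1}N$ are polynomials in $\Phi,q,q_x,\dots$

Write $\gamma^{-1}\gamma_t=\ad_\xi$ and $Z=\xi+\gamma^{-1}V^{(m)}-\widetilde N$.
The series $Z$ contains no positive powers of $\lambda$, and
\[
Z_0=\xi+\gamma^{-1}V_0-\widetilde N_0,\qquad
Z_{-1}=\Phi\widetilde N_1-\widetilde N_{-1}.
\]
Since $\widetilde N$ commutes with $\widetilde L$, the Lax equation is
$\widetilde L_t=[\widetilde L,Z]$. Its coefficients at $\lambda^1$ and $\lambda^0$
give
\[
Z_0\in\fm,\qquad q_t=Z_{0,x}+[q,Z_0]+[S_0,Z_{-1}].
\]
Applying $\pi$ gives $Z_{0,x}=0$, so $Z_0=0$ by decay. Moreover
$\Phi_t=[\Phi,\ad_\xi]$, and $\ad_{\gamma^{-1}V_0}$ commutes with $\Phi$ because
$V_0\in\fh$. This proves:

\begin{theorem}\label{t2}
For all $(\fg,\sigma,\varphi,\cO)$, each flow (\ref{flow}) is a polynomial local
system in the variables $(q,\Phi)$, subject to $\Phi_x=[\Phi,\ad_q]$:
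\[
q_t=[S_0,\Phi\widetilde N_1-\widetilde N_{-1}],\qquad
\Phi_t=[\Phi,\ad_{\widetilde N_0}].
\]
\end{theorem}

We return to the variable $S$. By a \emph{local Lax equation} we mean an equation
$S_t=X\in T_S\cO$ with $\widehat X=DV$, where $V$ is any Laurent polynomial in
$\lambda$ with local $\fg_{\mathbb C}$-valued coefficients. Averaging over the
reduction group does not change $X$, so we may assume $V\in\cA$. The equations
$S_t=\nu S_x+[S,E]$ with constant $\nu\in\mathbb R$ and $E\in\fh$ are called
\emph{trivial}.

\begin{theorem}\label{t3}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The operator (\ref{L}) admits a nontrivial local Lax equation.
\item[(ii)] All the Lax pairs (\ref{V}) are local.
\item[(iii)] $[\fp_+,\fp_+]\cap[\fp_-,\fp_-]=0$.
\item[(iv)] Either $\varphi=\pm1$ on $\fp$, or $G/K$ is a sphere, or $G/K$ is a
complex projective space and $\varphi$ is complex linear on $\fp$.
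\end{enumerate}
When they hold, every local Lax equation is a linear combination of the flows
(\ref{flow}) and a rotation $[S,E]$, $E\in\fh$.
\end{theorem}

In particular the answer does not depend on the orbit $\cO$. For $k\ge2$ and
$J\ne\pm1$, no other choice of the second Lax operator replaces (\ref{matrix}) by a
nontrivial local Lax equation.

\begin{proof}
Let $\fh_\pm$ be the ideal of $\fh$ that annihilates $\fp_\mp$. It is the
orthogonal complement of $[\fp_\mp,\fp_\mp]$ in $\fh$, and $\fh_+\cap\fh_-=0$. So
(iii) is equivalent to $\fh=\fh_+\oplus\fh_-$.

For $E\in\fh$ define the skew-symmetric operator $A_E=\varphi\,\ad_E|_\fp$. Then
(iii) is also equivalent to
\begin{equation}\label{crit}
A_E\in\ad\,\fk|_\fp\quad\text{for all }E\in\fh .
\end{equation}
Indeed, under (iii) we have $A_E=\ad_{\omega E}$, where $\omega=\pm1$ on
$\fh_\pm$. Conversely, if $A_E=\ad_{E'}$, then $E'\in\fh$ and $E\pm E'\in\fh_\pm$.
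We shall also use the identity
\begin{equation}\label{pair}
\langle E,(1+\varphi)[\varphi S,Y]\rangle=2\langle A_ES,Y\rangle,\qquad
E\in\fh,\ Y\in\fp .
\end{equation}

\medskip\noindent{\it (iv)$\Rightarrow$(iii).}
In the isotropic case one of $\fp_\pm$ is zero. For a sphere
$\fh=so(\fp_+)\oplus so(\fp_-)$. For a complex projective space with complex linear
$\varphi$ we have $\fh=u(\fp_+)\oplus u(\fp_-)$.

\medskip\noindent{\it (iii)$\Rightarrow$(ii).}
Let $\omega^*$ be the adjoint of $\omega$. By (\ref{pair}),
$(1+\varphi)[\varphi S,Y]=\omega^*(1+\varphi)[S,Y]$. Put
$\theta_r=(1+\varphi)[\varphi S,N_{2r-1}]$. Then (\ref{N}) gives
\[
\theta_r=-\omega^*\bigl((1+\varphi)N_{2r,x}+\theta_{r+1}\bigr).
\]
Since $N_j=0$ for $j>m$, the iteration terminates. So $V_0=-\partial_x^{-1}\theta_1$
is local:
\begin{equation}\label{V0}
V_0=-\sum_{1\le r\le m/2}(-\omega^*)^r(1+\varphi)N_{2r}+\mathrm{const}.
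\end{equation}

\medskip\noindent{\it (ii)$\Rightarrow$(i).}
Take $m=3$ and $C=S_0$.

\medskip\noindent{\it (i)$\Rightarrow$(iv).}
Let $V\in\cA$ define a local Lax equation. By Lemma \ref{A1} of the Appendix, its
positive part is
\[
V_+=\sum_{l=1}^m(\lambda^lM^{C_l})_+,\qquad C_l\in\fz .
\]
Under (ii), subtracting the corresponding operators (\ref{V}) leaves a constant
element of $\fh$. This proves the last assertion of the theorem.

Now assume that the equation is nontrivial. Then $m\ge1$, and we may take
$C=C_m\ne0$. If $m=1$, then $C\in\fa$ is not proportional to $S_0$. The coefficient
of $\lambda^0$ in (\ref{zc}) and the identity (\ref{pair}) show that
$\langle A_ES,V_1\rangle$ is a total $x$-derivative for every $E\in\fh$.

For $m=1$ this is a function of $S$ alone, so it vanishes. For $m\ge2$ we integrate
it over curves that equal one constant outside a compact interval, and rescale $x$.
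The part of highest degree in the derivatives gives
\begin{equation}\label{obstr}
\int\langle A_ES,M_{m-1}^{\rm iso}\rangle\,dx=0 .
\end{equation}
Thus $A_E$ belongs to the space $\fs$ of Lemma \ref{A2}, with $j=m-1$.

\medskip\noindent{\it Rank at least two.}
There is $C'\in\fa$, not proportional to $S_0$, such that
\[
\langle A_E\,gS_0,gC'\rangle=0\qquad\text{for all }g\in K,\ E\in\fh .
\]
For $m=1$ take $C'=C$. For $m\ge2$ any $C'\in\fa$ satisfies this equation, by
Lemma \ref{A2}.

The restricted root system is irreducible. By Steinberg's theorem, the exterior
powers of an irreducible reflection representation are irreducible
\cite[Ch.~V, \S2, Ex.~3]{Bou}. So the Weyl orbit of $S_0\wedge C'$ spans
$\bigwedge^2\fa$. All Cartan subspaces are conjugate under $K$. Hence
$\langle A_EX,Y\rangle=0$ whenever $X,Y\in\fp$ commute. By (\ref{pair}),
\begin{equation}\label{comm}
(1+\varphi)[\varphi X,Y]=0\qquad\text{whenever }X,Y\in\fp,\ [X,Y]=0 .
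\end{equation}

Take any $\varphi$-stable Cartan subspace, with root spaces $\fp_\alpha$ and
$\fk_\alpha$. Apply (\ref{comm}) to $X\in\ker\alpha$ and $0\ne Y\in\fp_\alpha$. The
element $[\varphi X,Y]$ lies in $\fk_\alpha$ and has norm
$|\alpha(\varphi X)|\,|Y|$. Its image under $\varphi$ lies in $\fk_{\varphi\alpha}$.

If $\varphi\alpha\ne\pm\alpha$, these two spaces are orthogonal. Then
$\alpha(\varphi X)=0$ on $\ker\alpha$, so $\varphi\alpha$ is proportional to
$\alpha$, and hence equals $\pm\alpha$ after all. Roots with opposite signs in
$\varphi\alpha=\pm\alpha$ are orthogonal. By irreducibility, $\varphi$ is therefore
scalar on every $\varphi$-stable Cartan subspace.

Let $\varphi=\epsilon$ on $\fa$, and suppose that $\varphi\ne\epsilon$ on $\fp$.
Some $\fp_\alpha$ then contains $Y\ne0$ with $\varphi Y=-\epsilon Y$. As the rank is
at least two, there is $X\ne0$ in $\ker\alpha$. The commuting vectors $X,Y$ lie in
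a $\varphi$-stable Cartan subspace on which $\varphi$ is not scalar. This is a
contradiction, so $L$ is isotropic.

\medskip\noindent{\it Rank one.}
Here $m\ge2$, and $\cO$ is a round sphere in $\fp$. We may assume that $G/K$ is
$\mathbb{CP}^n$, $\mathbb{HP}^n$ ($n\ge2$) or $\mathbb{OP}^2$. Then
$T_{S_0}\cO=\fp_\alpha\oplus\fp_{2\alpha}$, where the summands are the two
eigenspaces of $s^2$.

We first prove (\ref{crit}). Let $A\in\fs$. After subtracting an element of
$\ad\,\fk$ we have $AS_0=0$. By Lemma \ref{A2}, $A$ then commutes with
$\Gamma=\ad_C\,s^{-m}$ on $T_{S_0}\cO$. There are two cases.
\begin{itemize}
\item If $m$ is odd, then $m\ge3$, $C$ is proportional to $S_0$, and $\Gamma$ is
proportional to $s^{1-m}$.
\item If $m$ is even, then $C$ lies in the centre of $\fm$. The centre is nonzero
only for $\mathbb{CP}^n$. With $S_0$ in the upper left $2\times2$ block, $C$ is a
multiple of $i\,\diag(n-1,n-1,-2,\dots,-2)$, and $\ker\Gamma=\fp_{2\alpha}$.
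\end{itemize}
In both cases $A$ preserves $\fp_\alpha$ and $\fp_{2\alpha}$, so it commutes with
$s^2$. Therefore
\[
\langle[AS,X]+[S,AX],[S,X]\rangle=0,\qquad X\in\fp,
\]
holds at $S=S_0$. Elements of $\ad\,\fk$ satisfy the same identity, so it holds at
$S_0$ for every $A\in\fs$. By $K$-invariance of $\fs$ and homogeneity, it holds
for all $S\in\fp$.

Thus $e^{tA}$ preserves the sectional curvatures, and hence the curvature tensor
$[[X,Y],Z]$. So $A$ extends to a derivation of $\fg$ that commutes with $\sigma$.
Such a derivation lies in $\ad\,\fk$. This proves (\ref{crit}), and so
$\fh=\fh_+\oplus\fh_-$.

Suppose now that both $\fp_\pm$ are nonzero. For $0\ne S\in\fp$ let
$\ell(S)=\mathbb RS\oplus\fp_{2\alpha}(S)$ be the complex, quaternionic or octonionic
line through $S$. Take $0\ne S\in\fp_+$.

The Lie triple system $\fp_-$ has rank one, so $\fh$ generates a group that is
transitive on the real lines of $\fp_-$. The same is true of $\fh_-$, which
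annihilates $S$. Hence $\ad_S^2$ is scalar on $\fp_-$. This means that either
$\fp_-\subset\ell(S)$ or $\fp_-\perp\ell(S)$. The same alternative holds with the
signs interchanged.

If $\fp_-\subset\ell(S)$, take $0\ne Y\in\fp_-$. Then $\ell(Y)=\ell(S)$ contains
$S$, so it contains $\fp_+$. This gives $\fp=\ell(S)$, which is false. Therefore
$\ell(S)\subset\fp_+$ for all nonzero $S\in\fp_+$. For $\mathbb{CP}^n$ this says
that $\varphi$ is complex linear.

For $\mathbb{HP}^n$ and $\mathbb{OP}^2$, the algebra $[\ell(S),\ell(S)]$ is $so(4)$
and $so(8)$ respectively. Being semisimple, it lies in the derived algebra of
$[\fp_+,\fp_+]$. The ideal $[\fp_+,\fp_+]$ is orthogonal to $\fh_-$, and so commutes
with it. Its derived algebra therefore lies in $\fh_+$.

Hence $[\ell(S),\ell(S)]$ annihilates $\fp_-\subset\ell(S)^\perp$. But it annihilates
no nonzero vector of $\ell(S)^\perp$. In the first case it contains multiplication
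by the imaginary quaternions, and in the second it acts by a half-spin
representation. This contradiction completes the proof.
\end{proof}

\section{Conclusions}

Formulas (\ref{Lambda}) and (\ref{R}) extend the recursion operator of \cite{GGMV}
from $SU(3)/S(U(1)\times U(2))$ to every irreducible compact symmetric space. The
operator is hereditary, and its flows commute.

Locality in the original variables does not extend. An anisotropic bundle has local
Lax pairs only on spheres and complex projective spaces, where (\ref{V0}) gives
them explicitly. On the other spaces the hierarchy is local in the variables of
Theorem \ref{t2}.

Theorem \ref{t3} concerns the operator (\ref{L}) and second operators that are
Laurent polynomials in $\lambda$. We have not studied bundles with an additional
$\lambda$-independent term, Hamiltonian structures, or completeness of the `squared
solutions'.

\appendix
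\section{Some intermediate results}

We use the following observation. Let $f$ be a function of $\gamma,q,q_x,\dots$
such that $f_x$ contains no derivatives of $q$. Then $f=f(\gamma)$, and $f_x$ is
linear in $q$. If $f_x=0$, then $f$ is constant, because $\fn$ generates $\fk$.

\begin{lemma}\label{A1}
Let $P=\sum_{j=1}^m\lambda^jP_j$ have local coefficients with
$\sigma P_j=(-1)^jP_j$. Suppose that $DP=\lambda Y+O(1)$ as $\lambda\to\infty$,
with $\pi Y=0$. Then $P=\sum_{l=1}^m(\lambda^lM^{C_l})_+$, where $C_l\in\fz$ and
$\sigma C_l=(-1)^lC_l$.
\end{lemma}

The hypothesis holds for the positive part of any local $V\in\cA$ satisfying
(\ref{zc}), with $Y=S_t-[S,V_0]$.

\begin{proof}
Each $(\lambda^lM^{C_l})_+$ satisfies the hypothesis. By induction it suffices to
show that $P_m=\gamma C$ with a constant $C\in\fz$.

Put $\widetilde P=e^{\ad_T}\gamma^{-1}P$ and $\Delta=\sum\lambda^{-j}\Delta_j$.
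By (\ref{DS}),
\[
\widetilde P_x+[\lambda S_0+\Delta,\widetilde P]=\lambda\gamma^{-1}Y+O(1).
\]
The coefficient of $\lambda^{m+1}$ shows that $C=\gamma^{-1}P_m$ lies in $\fg^0$.
Applying $\pi$ gives
\[
(\pi\widetilde P)_x+[\Delta,\pi\widetilde P]=O(1).
\]
Hence $C_x=0$, and $C$ is constant. Since $P_m$ does not depend on the choice of
frame, $[\fm,C]=0$. It remains to prove that $[C,\fp^0]=0$.

If $m$ is odd, $[C,\fp^0]$ lies in $\fm$ and is orthogonal to $\fm$, so it vanishes.

If $m$ is even, the coefficient of $\lambda^{m-1}$ shows that $[C,\Delta_1]$ is a
total derivative. By (\ref{first}) and the observation above, its part quadratic in
$q$ vanishes. So $C$ commutes with $\pi[s^{-1}q,q]$ for all $q\in\fn$.

These elements span $\fp^0$. Indeed, if $Y'\in\fp^0$ is orthogonal to all of them,
the symmetric operator $\ad_{Y'}s^{-1}$ on $\fn$ has zero quadratic form. Then $Y'$
commutes with $\fn$, hence with $\fk$, and $Y'=0$.
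\end{proof}

\begin{lemma}\label{A2}
Let $j\ge1$ and $0\ne C\in\fz$ with $\sigma C=(-1)^{j+1}C$. Let $\fs$ be the space
of $A\in so(\fp)$ such that $\int\langle AS,M_j^{\rm iso}\rangle dx=0$ for all curves
in $\cO$ that equal one constant outside a compact interval. Then:
\begin{enumerate}
\item[(a)] $\fs$ is $K$-invariant and contains $\ad\,\fk$;
\item[(b)] $AS_0\perp\fp^0$ for every $A\in\fs$;
\item[(c)] if $A\in\fs$ and $AS_0=0$, then the compression $A_\ft$ of $A$ to
$\ft=T_{S_0}\cO$ commutes with $\Gamma=\ad_C\,s^{-j-1}|_\ft$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the $K$-equivariance of $M^{\rm iso}$ and from
$[S,M_j^{\rm iso}]=-\partial_xM_{j-1}^{\rm iso}$. So we may subtract an element of
$\ad\,\fk$ from $A$ and assume that $Y=AS_0$ lies in $\fp^0$. For (b) we must show
that $Y=0$. Put $y=\ad_Y$ and $c=\ad_C$. The operators $s,y,c$ are skew-symmetric
and commute.

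Take $S=e^{\varepsilon\,\ad_w}S_0$ with a compactly supported $w(x)\in\fn$. Then
\[
\gamma=1+\varepsilon\,\ad_w+O(\varepsilon^2),\qquad
q=\varepsilon w_x+O(\varepsilon^2),
\]
and
\[
\gamma^{-1}AS=Y+\varepsilon(yw-Asw)+O(\varepsilon^2).
\]
With $Q=0$, the linear part of (\ref{DS}) is $T_x+\lambda sT=q$. Thus
$T_r=-\varepsilon\Theta^rw+O(\varepsilon^2)$, where $\Theta=-s^{-1}\partial_x$ is
formally symmetric. Also
\[
\gamma^{-1}M^{\rm iso}=C+cT-\tfrac12[T,cT]+O(\varepsilon^3),
\]
and $cT$ is orthogonal to $Y$ at all orders. The coefficient of $\varepsilon^2$ in
$\int\langle AS,M^{\rm iso}_j\rangle dx$ is therefore
\begin{multline*}
\int\Bigl(\langle Asw-yw,c\Theta^jw\rangle
-\frac12\sum_{r=1}^{j-1}\langle y\Theta^rw,c\Theta^{j-r}w\rangle\Bigr)dx\\
=\int\Bigl\langle Asw-\frac{j+1}2\,yw,\;c\Theta^jw\Bigr\rangle dx .
\end{multline*}

Put $X=sw$ and $Z=ys^{-1}|_\ft$. We obtain
\[
\int\Bigl\langle\Bigl(A_\ft-\frac{j+1}2Z\Bigr)X,\;\Gamma\partial_x^jX\Bigr\rangle dx=0
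\]
for every compactly supported $X(x)\in\ft$. Here $A_\ft^*=-A_\ft$, $Z^*=Z$,
$\Gamma^*=(-1)^j\Gamma$ and $[Z,\Gamma]=0$. The vanishing of this quadratic form is
equivalent to
\begin{equation}\label{key}
[\Gamma,A_\ft]=(j+1)Z\Gamma .
\end{equation}
Multiply (\ref{key}) by $(Z\Gamma)^*$, which commutes with $\Gamma$, and take the
trace. The left side gives zero, so $Z\Gamma=0$. Then (\ref{key}) proves (c).

The equality $Z\Gamma=0$ means that $yc=0$ on $\ft$, and hence on $\fn=s\ft$. It
also holds on $\fg^0$, where $c=0$. So $Y$ commutes with $[C,\fg]$. The subalgebra
generated by $[C,\fg]$ is normalized by $[C,\fg]$ and by the centralizer of $C$,
which together span $\fg$. It is thus a nonzero $\sigma$-stable ideal, and equals
$\fg$ by irreducibility. Hence $Y=0$, which proves (b).
\end{proof}

\end{document}
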